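\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Capl}{Cap}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}{Example}
\newtheorem*{exc}{Example 1 (cont.)}

\title{Weighted Branching One-Counter Automata,\\ Decidability of Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
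We consider weighted automata that read a tree from the leaves to the root and carry one nonnegative counter. The counters of siblings are added, and they can be tested for zero. We prove that equivalence of such automata is decidable over every effective field of characteristic~$0$. In enumerative terms, one can decide whether two nonlinear systems of discrete differential equations with one catalytic variable give the same weight to each derivation tree. It follows that language equivalence is decidable for unambiguous one-dimensional branching vector addition systems with zero tests. The proof combines the kernel method with Capelli identities. It shows that in dimension~$n$ it suffices to examine trees with at most $n^2$ disjoint large subtrees.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Context and motivation}

Let $\K$ be a field of characteristic $0$, and let $\Sigma$ be a finite alphabet whose symbols have arities at most $m$, where $m\geq2$. Put $V:=\K[u]^n$ and $\Delta v:=(v(u)-v(0))/u$. A \emph{catalytic automaton} of dimension $n$ and order $k\geq1$ assigns to each $\sigma\in\Sigma$ of arity $r$ a multilinear map $\mu_\sigma:V^r\to V$. Each coordinate of $\mu_\sigma(v_1,\dots,v_r)$ is required to be a $\K[u]$-linear combination of products
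\begin{equation}\label{eq:product}
(\Delta^{j_1}v_{1,i_1})\cdots(\Delta^{j_r}v_{r,i_r}),\qquad 0\leq j_1,\dots,j_r\leq k,
\end{equation}
where $v_{h,i}$ is the $i$th coordinate of $v_h$. For $r=0$, the map $\mu_\sigma$ is just an element of $V$. The \emph{value} of a tree over $\Sigma$ is defined by
\[
\val(\sigma(\tau_1,\dots,\tau_r)):=\mu_\sigma(\val(\tau_1),\dots,\val(\tau_r)).
\]
The \emph{weight} of $\tau$ is the constant term of the first coordinate of $\val(\tau)$. Two automata are \emph{equivalent} if each tree has the same weight in both.

These objects arise in two ways. In automata theory, the coordinates are states and the exponent of $u$ is a counter. Multiplication by $u$ increments it, $\Delta$ decrements it, and a product adds the counters of two subtrees. In enumeration, the series $F:=\sum_\tau t^{|\tau|}\val(\tau)$, where $|\tau|$ is the number of nodes, solves the system of \emph{discrete differential equations} (DDEs)
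\begin{equation}\label{eq:DDE}
F=t\sum_{\sigma\in\Sigma}\mu_\sigma(F,\dots,F).
\end{equation}
The trees are then the derivation trees of \eqref{eq:DDE}. Equivalence asks for equality before the trees of a given size are summed.

\begin{ex}\label{ex:one}
Take $n=1$, a leaf $\mathsf{o}$, two unary symbols $\mathsf{inc},\mathsf{dec}$ and a binary symbol $\mathsf{add}$, with
\[
\mu_{\mathsf{o}}=1,\qquad \mu_{\mathsf{inc}}(v)=uv,\qquad \mu_{\mathsf{dec}}(v)=\Delta v,\qquad \mu_{\mathsf{add}}(v,v')=vv'.
\]
A tree has weight $1$ if every subtree has at least as many $\mathsf{inc}$ as $\mathsf{dec}$, with equality for the whole tree. Otherwise it has weight $0$. System~\eqref{eq:DDE} reads $F=t(1+uF+\Delta F+F^2)$.
\end{ex}

Equivalent automata need not use their counters in comparable ways.

\begin{ex}\label{ex:two}
Over the same alphabet, take $n=2$, $\mu_{\mathsf{o}}=(1,0)$ and
\begin{gather*}
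\mu_{\mathsf{inc}}(A,B)=(uB,\;A-B),\qquad \mu_{\mathsf{dec}}(A,B)=(\Delta A+B,\;\Delta A),\\
\mu_{\mathsf{add}}((A,B),(A',B'))=(AA'+uBB',\;AB'+BA'-BB').
\end{gather*}
By induction, a tree of value $(A,B)$ has value $A(u+u^2)+uB(u+u^2)$ in Example~\ref{ex:one}. Hence the two automata are equivalent. This invariant is not $\K[u]$-linear. In general, the values of an automaton span a $\K$-vector space that need not be a $\K[u]$-module, so Hilbert's basis theorem does not apply to it directly.
\end{ex}

\paragraph{Main goals:} We want an algorithm for equivalence that makes no assumption of determinism, positivity or linearity. We also want to describe a restricted family of trees that suffices to test it.

\subsection{Previous works}

Without a counter, equivalence of weighted tree automata is decided by linear algebra~\cite{Seidl}. With a counter, the known results concern words, that is, trees without branching. Valiant and Paterson~\cite{VP} proved decidability for deterministic one-counter automata, and B\"ohm, G\"oller and Jan\v{c}ar~\cite{BGJ} determined the complexity. Mathew, Penelle, Saivasan and Sreejith~\cite{MPSS} allowed weights in a field, under the assumption that the input word determines the counter. They left the problem without this assumption open. It is a special case of language equivalence of probabilistic pushdown automata, and of multiplicity equivalence of context-free grammars. These two open problems are interreducible~\cite{FJKW}; see also~\cite{BCNSW}.

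Automata that add the counters of siblings are known as branching vector addition systems~\cite{VG}. Their reachability problem in dimension one is solved in~\cite{GHLT}. Reachability only asks for the existence of a run, whereas equivalence depends on cancellations between runs. We know of no earlier decidability result for equivalence of weighted or unambiguous automata of this kind.

On the enumerative side, Bousquet-M\'elou and Jehanne~\cite{BMJ} proved that the solution of a single DDE is algebraic. Notarantonio and Yurkevich~\cite{NY} gave a constructive proof for systems. Their algorithm lets one compare the sums~\eqref{eq:DDE} for two automata, even after weighting the trees by a fixed finite automaton. It does not say how large that finite automaton must be to detect a difference. The same obstacle occurs for grammars, where it is caused by the polynomial identities of matrices~\cite{Makarov}.

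\subsection{Contributions}

A field is \emph{effective} if its operations and its equality test are computable. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\K$ be an effective field of characteristic $0$. There is an algorithm that decides whether two catalytic automata over $\K$ are equivalent.
\end{thm}

It rests on a description of the $\K$-vector space $W\subseteq V$ spanned by the values of all trees.

\begin{thm}\label{thm:span}
For every catalytic automaton of dimension $n$ over a field of characteristic $0$, there is an integer $x$ with the following property. The space $W$ is spanned by the values of the trees that have at most $n^2$ pairwise disjoint subtrees with more than $x$ nodes. If the field is effective, such an $x$ can be computed.
\end{thm}

The idea is that on polynomials divisible by a suitable \emph{kernel}, the automaton acts by $\K[u]$-multilinear maps. It therefore satisfies Capelli identities there, and these allow us to move parts of a tree from one branch to another. On other polynomials the identities fail, but the error is controlled by remainders modulo the kernel. We show that these remainders lie in a space whose dimension does not depend on $x$. This bound makes the algorithm terminate.

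We use three results from the literature: Shirshov's height theorem~\cite{Shirshov}, the link between Capelli identities and Young diagrams~\cite{Regev}, and the algorithm of~\cite{NY}. Three further ideas have precedents. Cancelling a kernel is the basic step of the kernel method~\cite{BMJ}. Bounding a chain of spaces by a dimension over a field of fractions goes back at least to~\cite{HK}. Moving contexts to reduce the branching of a tree is used in a proof of Parikh's theorem~\cite{EGKL}.

\paragraph{Structure of the paper:} Section~\ref{sec:strategy} illustrates the method on Example~\ref{ex:one} and states the algorithm. Section~\ref{sec:proofs} proves both theorems. Section~\ref{sec:applications} applies them to counter automata and transducers, and Section~\ref{sec:conclusion} lists what remains open.

\paragraph{Notations:} We put $N:=n^2+1$ and $B:=m(N-1)$, so that $B\geq N$. The letter $s$ denotes a finite tuple of commuting indeterminates, and $(s)$ is the ideal they generate. We write $\Lambda:=\K[u][[s]]$, so that $V[[s]]=\Lambda^n$. Multilinear maps are extended to power series in $s$ in the usual way. For a series $y$ with coefficients in a $\K$-vector space, $\langle y\rangle$ is the span of its coefficients. A \emph{copy} of $y$ is obtained by renaming its indeterminates to fresh ones. We shall use two facts.
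\begin{itemize}
\item[(F1)] If $\Phi$ is $\K$-multilinear and $y_1,\dots,y_r$ involve disjoint sets of indeterminates, then $\langle\Phi(y_1,\dots,y_r)\rangle$ is spanned by $\Phi(\langle y_1\rangle,\dots,\langle y_r\rangle)$.
\item[(F2)] Let $Z\subseteq V$ be a subspace, $y\in V[[s]]$ and $0\neq g\in\K[[s]]$. If $gy\in Z[[s]]$, then $y\in Z[[s]]$.
\end{itemize}
The second holds because $(V/Z)[[s]]$ is torsion-free over $\K[[s]]$.

\section{General strategy and application to a first example}\label{sec:strategy}

Given two automata, we take their direct sum and add a new first coordinate that holds the difference of their first coordinates. It then suffices to decide whether one automaton gives weight $0$ to every tree.

The first step is to move a node from one branch to another.

\begin{exc}
The difference between $\mathsf{add}(\tau_1,\mathsf{dec}(\tau_2))$ and $\mathsf{add}(\mathsf{dec}(\tau_1),\tau_2)$ is measured by
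\[
D(v_1,v_2):=v_1\,\Delta v_2-v_2\,\Delta v_1,\qquad v_i=\val(\tau_i).
\]
This vanishes when $u$ divides both $v_1$ and $v_2$. Applying this to $v_i-v_i(0)$ gives
\[
D(v_1,v_2)=v_1(0)\,D(1,v_2)+v_2(0)\,D(v_1,1).
\]
So the node $\mathsf{dec}$ can be moved, at the price of terms in which $\tau_1$ or $\tau_2$ is replaced by the leaf $\mathsf{o}$.
\end{exc}

In general $N$ branches are needed, and they may be joined by arbitrarily long paths. The second step replaces these paths by generating functions. The factor $u$ is then replaced by a kernel.

\begin{exc}
The paths made of $\mathsf{inc}$ and $\mathsf{dec}$ have the generating function $R:=(1-s_1u-s_2\Delta)^{-1}$. With $\kappa:=u-s_1u^2-s_2$, we have $R(\kappa v)=uv$ for all $v$. Thus $R$ is $\K[u]$-linear on the multiples of $\kappa$. Modulo $\kappa$, a polynomial is determined by its value at the root $u=s_2+\cdots$ of $\kappa$.
\end{exc}

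The last step is to find small trees whose values account for all the relevant remainders. Algorithm~\ref{algo} searches for them. The rank $\rk_x$, the spaces $W_{\leq x_0}$ and $C_x$, and the series $E_j$ are defined in Section~\ref{sec:proofs}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwInput{A catalytic automaton of dimension $n$ over an effective field.}
\KwOutput{Whether every tree has weight $0$.}
For $x_0=1,2,\dots$, put $x:=m^{x_0+N}$ and compute $\rk_x(W_{\leq x_0})$ and $\rk_x(C_x)$.\;
Stop at the first $x_0$ for which the two ranks agree.\;
Form the series $E_{n^2}\in V[[s]]$ for this value of $x$.\;
\textbf{Return} whether the first coordinate of $E_{n^2}$ vanishes at $u=0$.\;
\caption{Testing whether a catalytic automaton is zero.}\label{algo}
\end{algorithm}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:span}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:span}}\label{sec:span}

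We prove here that $x$ exists. Its computability is established in Section~\ref{sec:decide}.

\paragraph{Remainders.} Let $P\in\K[u,s]$ satisfy $P\equiv u^d \bmod (s)$. Each $v\in V[[s]]$ can be written uniquely as $v=Pq+\rho(v)$, where $q\in V[[s]]$ and $\rho(v)$ has degree less than $d$ in $u$. Indeed, the condition $\Delta^d(v-Pq)=0$ is the equation
\begin{equation}\label{eq:division}
q=\Delta^dv-\Delta^d\big((P-u^d)q\big),
\end{equation}
which has a unique solution because $P-u^d\in(s)$. The map $\rho$ is $\K[[s]]$-linear, and we view it as taking values in $\K[[s]]^{nd}$. For a subspace $U\subseteq V$, let $\rk_P(U)\leq nd$ be the dimension of the span of $\rho(U)$ over the fraction field of $\K[[s]]$.

\begin{lem}\label{lem:rank}
Let $U\subseteq U'\subseteq V$ be subspaces with $\rk_P(U)=\rk_P(U')$. For each $v\in U'$ there are $0\neq g\in\K[[s]]$ and a $\K[[s]]$-linear combination $v^0$ of elements of $U$ such that $gv-v^0\in P\,V[[s]]$.
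\end{lem}

\begin{proof}
Write $\rho(v)$ as a combination of elements of $\rho(U)$ over the fraction field, and clear denominators.
\end{proof}

\paragraph{Conductors.} Let $\Phi:V[[s]]^r\to V[[s]]$ be $\K[[s]]$-multilinear, with $r\geq1$. We call $P\in\K[u,s]$ a \emph{conductor} of $\Phi$ if the map $(v_1,\dots,v_r)\mapsto\Phi(Pv_1,\dots,Pv_r)$ is $\Lambda$-multilinear. Every multiple of a conductor is a conductor.

\begin{lem}\label{lem:conductor}
\begin{enumerate}
\item[(i)] If some, but not all, of the arguments of $\mu_\sigma$ are fixed in $V[[s]]$, the resulting map has conductor $u^k$.
\item[(ii)] If $\Phi$ and $\Psi$ have conductors $P$ and $Q$, then substituting $\Psi$ for one argument of $\Phi$ gives a map with conductor $PQ$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:product} and $\Delta^j(u^kv)=u^{k-j}v$ for $j\leq k$. For (ii), let $\Psi$ have $r\geq1$ arguments. Then
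\[
\Psi(PQv_1,\dots,PQv_r)=P\cdot P^{r-1}\Psi(Qv_1,\dots,Qv_r).
\]
Hence every argument of $\Phi$ receives $P$ times an expression that is $\Lambda$-multilinear in its own variables.
\end{proof}

\paragraph{Generic contexts.} A \emph{letter} is an expression $a=\sigma(\tau_1,\dots,\square,\dots,\tau_r)$ in which one argument is a hole and the others are trees, called its \emph{side trees}. It acts on $V$ by the linear map
\[
T_a:=\mu_\sigma(\val(\tau_1),\dots,\cdot\,,\dots,\val(\tau_r)).
\]
By Lemma~\ref{lem:conductor}, $T_a(u^kv)=M_av$ for some matrix $M_a\in M_n(\K[u])$.

Let $\A$ be a finite set of letters. A word $w\in\A^*$ is a context, whose first letter is outermost, and $w[\tau]$ denotes the tree obtained by filling its hole with $\tau$. The free algebra $\K\langle\A\rangle$ acts on $V$ through $a\mapsto T_a$. For $e\geq1$, the \emph{generic context of size $e$} is
\[
R_e:=\alpha\Big(1-\sum_{a\in\A}A_a\,a\Big)^{-1}\beta\;\in\;\K\langle\A\rangle[[s]].
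\]
Here $\alpha$ is a row, $\beta$ is a column, the $A_a$ are $e\times e$ matrices, and all their entries are distinct indeterminates of $s$. We put $\NN_e:=\langle R_e\rangle$ and
\[
\kappa_e:=\det\Big(u^kI-\sum_{a\in\A}A_a\otimes M_a\Big).
\]

\begin{lem}\label{lem:generic}
\begin{enumerate}
\item[(i)] The operator $R_e$ has conductor $\kappa_e$, and $\kappa_e\equiv u^{kne}\bmod(s)$.
\item[(ii)] The space $\NN_e$ is graded and contains $1$. Moreover, $\NN_e\NN_{e'}\subseteq\NN_{e+e'}$.
\item[(iii)] If $w$ is a product of at most $e$ linear forms in $\A$, then all powers of $w$ lie in $\NN_e$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $R_ev=(\alpha\otimes I)G$, where $G\in V[[s]]^e$ is the unique solution of
\begin{equation}\label{eq:resolvent}
G=\beta\otimes v+\sum_{a\in\A}(A_a\otimes T_a)\,G.
\end{equation}
Let $L:=u^kI-\sum_aA_a\otimes M_a$. When $v$ is replaced by $\kappa_ev$, the solution is $G=u^k\adj(L)(\beta\otimes v)$, which is $\Lambda$-linear in $v$. The congruence is clear.

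(ii) Since $\K$ is infinite, $\NN_e$ is spanned by the homogeneous components of the specializations of $R_e$ over $\K$. These specializations are the rational series that have a linear representation of dimension $e$, and they include $1$. The product of two such series, of dimensions $e$ and $e'$, has a representation of dimension $e+e'$. Multiplying the matrices of the first series by a variable scalar separates the products of the homogeneous components.

(iii) The series $(1-w)^{-1}$ is represented by a cycle with at most $e$ states.
\end{proof}

The next proposition handles long paths. What matters later is that $e$ does not depend on the set of letters.

\begin{prop}\label{prop:paths}
There is an integer $e$, computable from $n$ and $k$, such that $\K\langle\A\rangle\, v=\NN_e\,v$ for every finite set of letters $\A$ and every $v\in V$.
\end{prop}

\begin{proof}
Write $\mathcal F:=\K\langle\A\rangle$. Let $\mathcal I\subseteq\mathcal F$ be the graded ideal generated by the values on $\mathcal F$ of the Capelli polynomial
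\[
\Capl(X_1,\dots,X_N;Y_1,\dots,Y_{N-1}):=\sum_{\pi\in\mathfrak S_N}\sgn(\pi)\,X_{\pi(1)}Y_1X_{\pi(2)}\cdots Y_{N-1}X_{\pi(N)}.
\]

\medskip\noindent\textbf{Claim 1:} \emph{We have $\mathcal F=\NN_{e_0}+\mathcal I$, with $e_0$ computable from $n$.}

Let $H$ be the span of $\A$, so that the part of degree $\ell$ of $\mathcal F$ is $H^{\otimes\ell}$. By Schur--Weyl duality~\cite[Lecture~6]{FH}, it is a direct sum of nonisomorphic irreducible $\mathrm{GL}(H)\times\mathfrak S_\ell$-modules, indexed by Young diagrams. As in~\cite{Regev}, we separate the diagrams by their number of rows.

The tensors that are alternating in some $N$ positions span a submodule. It is contained in $\mathcal I$, and it contains each summand with at least $N$ rows. The spaces $U^{\otimes\ell}$, for $U\subseteq H$ of dimension at most $n^2$, also span a submodule. It contains each summand with at most $n^2$ rows. Thus, modulo $\mathcal I$, the algebra $\mathcal F$ is spanned by its subalgebras generated by $n^2$ linear forms.

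Setting all $Y_i=1$ shows that $\mathcal F/\mathcal I$ satisfies a multilinear identity of degree $N$. Shirshov's height theorem~\cite{Shirshov} states that an algebra with such an identity and $n^2$ generators is spanned by the products $w_1^{j_1}\cdots w_h^{j_h}$, where the $w_i$ are words of length at most $N$ in the generators. The number $h$ is computable from $n$; explicit bounds are given in~\cite{BK}. By Lemma~\ref{lem:generic}, these products lie in $\NN_{hN}$. We take $e_0:=hN$.

\medskip
Write $\NN:=\NN_{e_0}$, and let $\RR$ be the span of the values of $\Capl$ on $\NN$.

\medskip\noindent\textbf{Claim 2:} \emph{We have $\mathcal F=\sum_{j\geq0}(\NN\RR)^j\NN$.}

We first show that $\mathcal I\subseteq\mathcal F\RR\mathcal F$, by induction on the degree. Consider a value of $\Capl$ at homogeneous arguments, of total degree $\ell$. If all the arguments but one are scalars, this value is $0$. Otherwise each argument has degree less than $\ell$. By Claim~1, it is the sum of an element of $\NN$ and an element of $\mathcal I$ of the same degree, and the latter lies in $\mathcal F\RR\mathcal F$ by induction. Multilinearity gives the inclusion.

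Hence $\mathcal F=\NN+\mathcal F\RR\mathcal F$. Since $\RR$ is graded and has no part of degree $0$, the claim follows by a second induction on the degree.

\medskip\noindent\textbf{Claim 3:} \emph{On a given vector $v$, boundedly many terms of this sum suffice.}

Take $2N-1$ copies of $R_{e_0}$ and substitute them in $\Capl$. This gives a series $\Gamma$ with $\langle\Gamma\rangle=\RR$, by (F1). Let $P$ be the product of the corresponding copies of $\kappa_{e_0}$. Then $P\equiv u^{d_0}\bmod(s)$, where $d_0:=(2N-1)kne_0$.

By Lemma~\ref{lem:generic}(i), we have $\Gamma(Pz)=\Capl(L_1,\dots,L_{2N-1})z$ for some matrices $L_i\in M_n(\Lambda)$ and all $z\in V[[s]]$. This is alternating in $N$ elements of a free $\Lambda$-module of rank $n^2<N$. Therefore $\Gamma$ vanishes on $P\,V[[s]]$.

Define an increasing chain of subspaces by
\[
Z_0:=\NN v,\qquad Z_{j+1}:=\NN v+\NN\RR Z_j.
\]
Its union is $\mathcal Fv$, by Claim~2. Some $j\leq nd_0$ satisfies $\rk_P(Z_j)=\rk_P(Z_{j+1})$. For $z\in Z_{j+1}$, Lemma~\ref{lem:rank} then gives $g\neq0$ and a combination $z^0$ of elements of $Z_j$ with
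\[
g\,\Gamma z=\Gamma z^0\in(\RR Z_j)[[s]].
\]
By (F2), $\RR Z_{j+1}=\RR Z_j$. So the chain is constant from $Z_{j+1}$ on.

Finally, $\RR\subseteq\NN^{2N-1}$, so that $Z_j\subseteq\NN^{2Nj+1}v$. By Lemma~\ref{lem:generic}(ii), we may take $e:=(2N(nd_0+1)+1)e_0$.
\end{proof}

We fix this value of $e$ from now on.

\paragraph{Caterpillars and frames.} Fix an integer $x_0\geq1$ and put $x:=m^{x_0+N}$. A tree is \emph{small} if it has at most $x$ nodes, and \emph{large} otherwise. Let $b(\tau)$ be the number of minimal large subtrees of $\tau$. This is also the largest number of pairwise disjoint large subtrees. Let $Y_j$ be the span of the values of the trees with $b(\tau)\leq j$.

Let $\A_x$ be the finite set of letters whose side trees are all small. A \emph{caterpillar} is a tree $p$ with $b(p)\leq1$, and we write $C_x:=Y_1$. If $p$ is a caterpillar and $w\in\A_x^*$, then $w[p]$ is a caterpillar.

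No node of a caterpillar $p$ has two large children. So by always descending to a child of maximal size, we can write $p=w[o]$ with $w\in\A_x^*$ and $o$ a leaf. This word satisfies $|p|<m^{|w|+1}$. Let $\ell(p)$ be the largest length of $w$ among all expressions $p=w[o]$ of this form. Then
\begin{equation}\label{eq:length}
\ell(p)\geq x_0+N\quad\text{for every large caterpillar }p.
\end{equation}

Now let $b(\tau)=b\geq2$. Then $\tau=w[\sigma(\tau_1,\dots,\tau_r)]$, where $w\in\A_x^*$ and at least two of the $\tau_i$ are large. We call this node $\sigma$ a \emph{branching node}, and we repeat the decomposition in each $\tau_i$ with $b(\tau_i)\geq2$. The result is an expression
\[
\tau=\Theta[\mathbf w;p_1,\dots,p_b],
\]
where the $p_i$ are large caterpillars and $\mathbf w$ lists the words that stand above the branching nodes. The \emph{frame} $\Theta$ records the branching nodes, of which there are at most $b-1$, and their small children. We shall keep $\Theta$ fixed while varying $\mathbf w$ and the $p_i$.

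\begin{lem}\label{lem:count}
Let $\Theta$ be a frame with $b$ holes, let $\mathbf w$ be any tuple of words over $\A_x$, and let $p_1,\dots,p_b$ be caterpillars. If some $p_i$ is small, then $b(\Theta[\mathbf w;p_1,\dots,p_b])\leq b-1$.
\end{lem}

\begin{proof}
A minimal large subtree either lies in some $p_j$, or contains a branching node and hence at least two of the $p_j$. The minimal large subtrees are disjoint, and each $p_j$ contains at most one of them. So if there were $b$ of them, each $p_j$ would contain one and would be large.
\end{proof}

\paragraph{Removing a branch.} Take $B$ copies $R^{(1)},\dots,R^{(B)}$ of the generic context $R_e$ over $\A_x$. Let $\kappa^{(1)},\dots,\kappa^{(B)}$ be the corresponding copies of $\kappa_e$, and put
\[
P_x':=u^{kB}\kappa^{(1)}\cdots\kappa^{(B)},\qquad P_x:=u^{kN}P_x',\qquad \rk_x:=\rk_{P_x}.
\]
We have $P_x\equiv u^d\bmod(s)$, where $d:=k(N+B+Bne)$ does not depend on $x$. Let $W_{\leq x_0}\subseteq C_x$ be the span of the values of the trees with at most $x_0$ nodes. The stopping condition of Algorithm~\ref{algo} is
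\begin{equation}\label{eq:S}\tag{\textbf{S}}
\rk_x(W_{\leq x_0})=\rk_x(C_x).
\end{equation}

\begin{prop}\label{prop:branch}
If \eqref{eq:S} holds, then $W=Y_{n^2}$.
\end{prop}

\begin{proof}
It suffices to prove that $Y_b=Y_{b-1}$ for $N\leq b\leq B$. Indeed, if $b(\tau_i)\leq N-1$ for all $i$, then $b(\sigma(\tau_1,\dots,\tau_r))\leq B$. So $Y_{N-1}=Y_B$ will be stable under all the maps $\mu_\sigma$, including those of arity $0$, and will therefore be equal to $W$.

Fix $b$ with $N\leq b\leq B$, a frame $\Theta$ with $b$ holes, and caterpillars $p_{N+1},\dots,p_b$. Define a multilinear map $\Phi:V[[s]]^N\to V[[s]]$ by evaluating $\Theta$ as follows. The first $N$ holes receive the arguments of $\Phi$, and the other holes receive $\val(p_{N+1}),\dots,\val(p_b)$. The word above the $j$th branching node is replaced by $R^{(j)}$.

Apply Proposition~\ref{prop:paths} and (F1) at each branching node, starting from the bottom. For all caterpillars $p_1,\dots,p_N$, this gives
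\begin{equation}\label{eq:frame}
\big\langle\Phi(\val(p_1),\dots,\val(p_N))\big\rangle=\operatorname{span}_{\mathbf w}\ \val(\Theta[\mathbf w;p_1,\dots,p_b]).
\end{equation}
Thus it is enough to prove that
\begin{equation}\label{eq:goal}
\Phi(\val(p_1),\dots,\val(p_N))\in Y_{b-1}[[s]]\quad\text{for all caterpillars }p_1,\dots,p_N.
\end{equation}

We argue by induction on the total size $|p_1|+\dots+|p_N|$. There are finitely many tuples of each total size. Among these we use descending induction on $(\ell(p_1),\dots,\ell(p_N))$, ordered lexicographically.

If some $p_i$ is small, then \eqref{eq:goal} follows from \eqref{eq:frame} and Lemma~\ref{lem:count}. So assume that $p_1,\dots,p_N$ are large. Write $p_i=w_i[o_i]$ with $|w_i|=\ell(p_i)$. Let $c_i$ be the prefix of $w_i$ of length $i-1$, and write $p_i=c_i[q_i]$. Then $q_i$ is a caterpillar, and $|q_i|>x_0$ by \eqref{eq:length}. Consider the multilinear map
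\[
D(z_1,\dots,z_N):=\sum_{\pi\in\mathfrak S_N}\sgn(\pi)\,\Phi(c_{\pi(1)}z_1,\dots,c_{\pi(N)}z_N).
\]

\medskip\noindent\textbf{Claim 1:} \emph{The map $D$ vanishes when all its arguments lie in $P_xV[[s]]$.}

By Lemmas~\ref{lem:conductor} and~\ref{lem:generic}(i), $P_x'$ is a conductor of $\Phi$. Each $c_j$ has conductor $u^{kN}$, so $c_j(u^{kN}y)=L_jy$ for some $L_j\in M_n(\Lambda)$. Hence
\[
D(P_xy_1,\dots,P_xy_N)=\sum_{\pi\in\mathfrak S_N}\sgn(\pi)\,\Phi(P_x'L_{\pi(1)}y_1,\dots,P_x'L_{\pi(N)}y_N).
\]
The right-hand side is $\Lambda$-multilinear and alternating in $L_1,\dots,L_N$. Since $M_n(\Lambda)$ is free of rank $n^2<N$, it is zero.

\medskip\noindent\textbf{Claim 2:} \emph{We have $D(\val(q_1),\dots,\val(q_N))\in Y_{b-1}[[s]]$.}

By \eqref{eq:S} and Lemma~\ref{lem:rank}, there are $g_i\neq0$ in $\K[[s]]$ such that
\[
g_i\val(q_i)-v_i^0\in P_xV[[s]],
\]
where $v_i^0$ is a $\K[[s]]$-linear combination of values of trees with at most $x_0$ nodes. Substitute these $N$ vectors in $D$, apply Claim~1, and expand. We find that $g_1\cdots g_N\,D(\val(q_1),\dots,\val(q_N))$ is a $\K[[s]]$-linear combination of terms
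\[
\Phi\big(\val(c_{\pi(1)}[q_1']),\dots,\val(c_{\pi(N)}[q_N'])\big).
\]
Here each $q_i'$ is either $q_i$ or a tree with at most $x_0$ nodes, and the second case occurs at least once.

The trees $c_{\pi(i)}[q_i']$ are caterpillars. Their total size is smaller than that of the $p_i$, because $|q_i|>x_0$. By induction, all these terms lie in $Y_{b-1}[[s]]$. The claim follows from (F2).

\medskip\noindent\textbf{Claim 3:} \emph{In $D(\val(q_1),\dots,\val(q_N))$, each term with $\pi\neq\mathrm{id}$ lies in $Y_{b-1}[[s]]$.}

The caterpillars $p_i':=c_{\pi(i)}[q_i]$ have the same total size as the $p_i$. Let $i$ be the least index moved by $\pi$, so that $\pi(i)>i$. Then $p_j'=p_j$ for $j<i$, and
\[
\ell(p_i')\geq\ell(p_i)+\pi(i)-i>\ell(p_i).
\]
So the descending induction applies.

\medskip
The term with $\pi=\mathrm{id}$ is $\Phi(\val(p_1),\dots,\val(p_N))$. Hence Claims~2 and~3 prove \eqref{eq:goal}.
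\end{proof}

\begin{lem}\label{lem:stop}
Condition \eqref{eq:S} holds for all sufficiently large $x_0$.
\end{lem}

\begin{proof}
We compare the ranks attached to different thresholds $x\leq x'$. We have $\A_x\subseteq\A_{x'}$. Setting $A_a=0$ for $a\notin\A_x$ maps $P_{x'}$ to $P_x$. By uniqueness in \eqref{eq:division}, it also maps remainders modulo $P_{x'}$ to remainders modulo $P_x$. Therefore $\rk_x(U)\leq\rk_{x'}(U)$ for every subspace $U$.

The integers $\rk_x(W)$ are at most $nd$, so they have a maximum $r^*$. It is attained for some threshold $x^*$, and on the span of the values of finitely many trees. Suppose that $x_0$ exceeds the sizes of these trees and that $x\geq x^*$. Then
\[
r^*\leq\rk_x(W_{\leq x_0})\leq\rk_x(C_x)\leq r^*.\qedhere
\]
\end{proof}

Proposition~\ref{prop:branch} and Lemma~\ref{lem:stop} prove the existence of $x$ in Theorem~\ref{thm:span}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:decide}

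Assume that $\K$ is effective. It remains to carry out the tests in Algorithm~\ref{algo}. We use the following result.

\begin{thm}[Notarantonio and Yurkevich {\cite[Theorems~1 and~2]{NY}}]\label{thm:NY}
Let $\mathbb L$ be an effective field of characteristic $0$. Consider a finite system $F_i=f_i(u)+t\,Q_i$, where $f_i\in\mathbb L[u]$ and $Q_i$ is a polynomial over $\mathbb L$ in $t$, $u$ and finitely many of the $\Delta^jF_h$. The system has a unique solution with components in $\mathbb L[u][[t]]$. One can compute a nonzero polynomial of $\mathbb L[t,z]$ that vanishes at $z=F_i(t,0)$.
\end{thm}

Call $y\in\Lambda$ \emph{presented} if we are given such a system over $\mathbb L=\K(s)$, together with an expression of $y(ts,u)$ as a polynomial in $t$, $u$ and the $\Delta^jF_h$. A vector is presented if its coordinates are.

\begin{lem}\label{lem:zero}
Presented series include the polynomials. They are effectively closed under sums, products, $\Delta$, extraction of the coefficient of $u^i$, the maps $\mu_\sigma$, the operators $R_e$, and remainders modulo $P_x$. It is decidable whether a presented series in $\K[[s]]$ is zero.
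\end{lem}

\begin{proof}
Closure under sums and products is clear. The identities
\begin{equation}\label{eq:leibniz}
\Delta(fg)=f\,\Delta g+g\,\Delta f-u\,\Delta f\,\Delta g,\qquad [u^i]f=\Delta^if-u\,\Delta^{i+1}f
\end{equation}
give closure under $\Delta$, coefficient extraction and the $\mu_\sigma$.

In \eqref{eq:division} and \eqref{eq:resolvent}, the unknown on the right-hand side is always multiplied by elements of $(s)$. Replace $s$ by $ts$, and take $q-\Delta^dv$, respectively $G-\beta\otimes v$, as a new unknown. The equation then has the form required in Theorem~\ref{thm:NY}. This gives the last two closure properties.

Let $y\in\K[[s]]$ be presented. Add the unknown $F=t\,y(ts)$ to its system and compute a nonzero polynomial that annihilates $F$. Write this polynomial as $z^jQ(t,z)$ with $Q(t,0)\neq0$. If $F\neq0$, then $Q(t,F)=0$, so $F$ divides $Q(t,0)$ in $\mathbb L[[t]]$. The order of $F$ in $t$ is then at most that of $Q(t,0)$. It therefore suffices to compute finitely many coefficients of $F$.
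\end{proof}

Let $R$ denote the generic context $R_e$ over $\A_x$. We define
\[
E_1:=R\Big(\sum_{|\tau|\leq x}s_\tau\val(\tau)\Big),\qquad
E_{j+1}:=R\Big(s_0E_j+\sum_{\sigma\in\Sigma}s_\sigma\,\mu_\sigma(E_j,\dots,E_j)\Big).
\]
Each occurrence of $R$ or $E_j$ stands for a separate copy, and $s_\tau,s_0,s_\sigma$ are fresh indeterminates. These series are presented, by Lemma~\ref{lem:zero}.

Proposition~\ref{prop:paths} and (F1) give $\langle E_1\rangle=C_x$. A tree with $b(\tau)=j+1\geq2$ has the form $w[\sigma(\tau_1,\dots,\tau_r)]$, where $w\in\A_x^*$ and $b(\tau_i)\leq j$ for all $i$. By induction on $j$, we obtain
\begin{equation}\label{eq:E}
Y_j\subseteq\langle E_j\rangle\subseteq W.
\end{equation}

\paragraph{Computing the ranks.} Let $y$ be a presented vector whose indeterminates do not occur in $P_x$. Take copies $y^{(1)},\dots,y^{(r)}$ of $y$, and form the matrix with columns $\rho(y^{(1)}),\dots,\rho(y^{(r)})$, where $\rho$ is the remainder modulo $P_x$.

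Expand an $r\times r$ minor of this matrix in the indeterminates of the copies. Its coefficients are the corresponding minors for all $r$-tuples of coefficients of $y$. Hence $\rk_x(\langle y\rangle)\geq r$ if and only if one of the $r\times r$ minors is nonzero. These minors are presented, so this is decidable.

We apply this to $y=E_1$ and to $y=\sum_{|\tau|\leq x_0}s_\tau\val(\tau)$, for $r\leq nd$. This decides \eqref{eq:S}. By Lemma~\ref{lem:stop}, the search in Algorithm~\ref{algo} terminates. It computes an integer $x$ as in Theorem~\ref{thm:span}, which completes the proof of that theorem.

\paragraph{The final test.} For this $x$, Proposition~\ref{prop:branch} and \eqref{eq:E} give $\langle E_{n^2}\rangle=W$. So every tree has weight $0$ if and only if the first coordinate of $E_{n^2}$ vanishes at $u=0$. Lemma~\ref{lem:zero} decides this, and Theorem~\ref{thm:main} is proved. \qed

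\section{Applications to counter automata}\label{sec:applications}

\subsection{Branching systems with zero tests}

A \emph{branching one-counter automaton} has finitely many states and finitely many transitions
\[
\sigma\big((q_1,z_1),\dots,(q_r,z_r)\big)\longrightarrow(q,\delta),\qquad z_i\in\{0,+\},\quad\delta\in\mathbb Z.
\]
A run labels each node with a transition, a state and a counter value in $\mathbb N$. The transition above applies when the children have states $q_i$ and counters $h_i$, with $h_i=0$ exactly when $z_i=0$. It gives the node the state $q$ and the counter $h_1+\dots+h_r+\delta$, which must be nonnegative.

Each transition has a weight in $\K$. There is also a final weight, which depends on the state at the root and on whether the counter there is zero. The weight of a tree is the sum, over its runs, of the product of these weights. An automaton with weights in $\{0,1\}$ is \emph{unambiguous} if each tree has at most one run of nonzero weight.

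\begin{cor}\label{cor:automata}
The following problems are decidable.
\begin{enumerate}
\item[(i)] Equivalence of branching one-counter automata with weights in an effective field of characteristic $0$. In particular, one can decide whether two unweighted automata have the same number of accepting runs on every tree.
\item[(ii)] Equality of the tree languages of two unambiguous branching one-counter automata.
\end{enumerate}
\end{cor}

\begin{proof}
Let the coefficient of $u^h$ in $\val(\tau)_q$ be the total weight, without the final weight, of the runs on $\tau$ that end in state $q$ with counter $h$.

The tests $0$ and $+$ replace a polynomial $v$ by $v-u\Delta v$ and by $u\Delta v$, respectively. A transition multiplies the resulting polynomials and its own weight. It then applies $u^\delta$ if $\delta\geq0$, and $\Delta^{-\delta}$ otherwise. By \eqref{eq:leibniz}, the outcome is a combination of products~\eqref{eq:product}.

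To allow a nonzero counter at the root, we add coordinates that hold the constants $\val(\tau)_q(1)$. Their update is again of the form~\eqref{eq:product}, because $(\Delta^jv)(1)=v(1)-\sum_{i<j}[u^i]v$. The weight of $\tau$ is now a linear combination of the constant terms of the coordinates, and we make this combination a new first coordinate. Theorem~\ref{thm:main} gives (i).

For (ii), the weight computed by an unambiguous automaton is the indicator function of its language.
\end{proof}

Words are trees with only unary symbols and a leaf. So Corollary~\ref{cor:automata} includes weighted and probabilistic one-counter automata that read one letter at each step, which is the question raised in~\cite{MPSS}.

The corollary does not extend to two counters, where emptiness is already undecidable~\cite{Minsky}. Equality in (ii) cannot be replaced by inclusion, which is undecidable for deterministic one-counter automata on words~\cite{Valiant}.

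\subsection{Transducers}

We turn an automaton into a \emph{transducer} by attaching to each transition of arity $r$ a pattern $w_0X_{\pi(1)}w_1\cdots X_{\pi(r)}w_r$. Here the $w_i$ are words over $\{0,1\}$, $\pi$ is a permutation, and $X_i$ stands for the output of the $i$th child.

\begin{cor}
It is decidable whether two unambiguous branching one-counter transducers compute the same partial function from trees to words.
\end{cor}

\begin{proof}
The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ generate a free monoid of nonzero matrices, which we use to encode words. The matrix of the output of a node is multilinear in the matrices of the outputs of its children. After replacing each state by four states, one for each matrix entry, we can therefore compute any entry with a weighted automaton.

By unambiguity, the resulting matrix encodes the output when the tree is accepted, and is zero otherwise. It remains to apply Corollary~\ref{cor:automata}(i) to the four entries.
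\end{proof}

\section{Conclusion and future works}\label{sec:conclusion}

We have shown that equivalence is decidable for weighted tree automata with one additive counter, or equivalently for catalytic automata. Several questions remain.

\paragraph{Algorithmic part:} We have proved termination but no complexity bound. The integer $e$ comes from Shirshov's theorem and is large. Moreover, the threshold $x$ may have to be raised after each increase of the rank in \eqref{eq:S}. We do not know whether the smallest tree that separates two inequivalent automata always has elementary size.

\paragraph{Theoretical part:} Characteristic $0$ is used in Proposition~\ref{prop:paths} and in Theorem~\ref{thm:NY}, and the problem in positive characteristic is left open. Our method also does not settle multiplicity equivalence of general context-free grammars. With two stack symbols, the variable $u$ is replaced by noncommuting variables, and the Capelli identities are no longer available.

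\end{document}
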